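\documentclass[10pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\inp}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\wk}{weak$^\ast$}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}

\begin{document}

\title[Tangential Interpolation without a Distance Formula]
{Tangential Interpolation and Toeplitz Corona Problems\\
without a Distance Formula}
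\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 47A57; Secondary 30E05, 30H80}

\keywords{Nevanlinna-Pick interpolation, Toeplitz corona problem,
Hahn-Banach theorem, outer function}

\begin{abstract}
We give a short proof of the tangential interpolation theorem of
Raghupathi and Wick~\cite{RW} for unital \wk-closed subalgebras of
$H^\infty$. Positivity of the Pick matrices bounds a linear functional
on a subspace of vector-valued $L^1$, and any Hahn-Banach extension of
that functional is a solution. The argument allows infinitely many
nodes, so the Toeplitz corona theorem for these algebras is a special
case.
\end{abstract}

\maketitle

\section{Introduction}

Carleson's corona theorem~\cite{C} says that $f_1,\ldots,f_n\in
H^\infty$ generate the unit ideal whenever $\sum_k\abs{f_k}^2$ is
bounded away from zero on the unit disk $\bbD$. Its operator theoretic
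counterpart starts from the inequality $\sum_k
T_{f_k}T_{f_k}^*\geq\delta^2I$ for Toeplitz operators on $H^2$. This
version is due to Arveson~\cite{Arv}, and Schubert~\cite{Sc} obtained
the sharp bound $\delta^{-1}$ for the solution.

Raghupathi and Wick~\cite{RW} found the corresponding result for an
arbitrary unital \wk-closed subalgebra $\calA$ of $H^\infty$. They
derive it from their main theorem, which solves the tangential
interpolation problem for $\calA$ in terms of Pick matrices indexed by
outer functions. Our purpose is to give a simpler proof of that
theorem. It consists of one estimate and one application of the
Hahn-Banach theorem.

\subsection{Notation}
Integrals are taken over the unit circle $\bbT$ against normalized
Lebesgue measure $m$, and the \wk\ topology is that of $L^\infty$ as
the dual of $L^1$. Inner products are linear in the first variable. We
write $\abs{v}$ for the norm of $v\in\ell^2$ and $(e_k)$ for the
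standard basis. The space $L^p(\ell^2)$ consists of the measurable
$h:\bbT\to\ell^2$ with $\abs{h}\in L^p$.

Let $C(\calA)$ be the space of bounded functions
$F=(f_k):\bbD\to\ell^2$ with every $f_k\in\calA$, normed by
$\norm{F}_\infty=\sup_{\bbD}\abs{F}$. Passing to boundary values
identifies it isometrically with the set of elements of
$L^\infty(\ell^2)$ whose coordinates lie in $\calA$. One recovers $F$
from $F(x)=\int FP_x$, where $P_x$ is the Poisson kernel.

For an outer function $g\in H^2$, let $\calH_g$ be the closure of
$\calA g$ in $H^2$. Its kernel function at $x$ is $k^g_x$, and
$K_g(x,y)=\inp{k^g_y}{k^g_x}$. These do not change when $g$ is
multiplied by a nonzero constant. We regard $\calH_g\otimes\ell^2$ as
a closed subspace of $L^2(\ell^2)$. The products $Fg$ with $F\in
C(\calA)$ are dense in it, as one sees by taking $F$ with finitely
many nonzero coordinates.

\subsection{Statement of main results}
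The data are points $x_j\in\bbD$, vectors $v_j\in\ell^2$ and scalars
$w_j$, indexed by a set $J$, together with a bound $\alpha\geq0$. The
points need not be distinct, and $\calA$ need not separate them. A
\emph{solution} is a function $F\in C(\calA)$ with
\[
\inp{v_j}{F(x_j)}=\cl{w_j}\qquad(j\in J).
\]
A matrix indexed by $J$ is called positive if its finite principal
submatrices are positive semidefinite. For finite $J$ the following is
\cite[Theorem 1.1]{RW}.

\begin{thm}\label{interp}
Let $\calA\subseteq H^\infty$ be a unital \wk-closed algebra. A
solution $F\in C(\calA)$ with $\norm{F}_\infty\leq\alpha$ exists if
and only if
\[
Q_g=\left[(\alpha^2\inp{v_j}{v_i}-w_i\cl{w_j})K_g(x_i,x_j)\right]_{i,j\in J}
\]
is positive for every outer function $g$ with $\norm{g}_2=1$.
\end{thm}

The same proof gives the refinement in \cite[Corollary 1.2]{RW}. Let
$\calM$ be the $\sigma$-algebra on $\bbT$ generated by the functions
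in $\calA$ and the null sets, and put $L^2(\calA)=L^2(\bbT,\calM,m)$.
Call $g$ \emph{admissible} if it is outer and $\abs{g}\in L^2(\calA)$.
For $F=(f_k)\in C(\calA)$, let
$M_{F,g}:\calH_g\otimes\ell^2\to\calH_g$ be the row operator
$(h_k)\mapsto\sum_kf_kh_k$.

\begin{cor}\label{interpcor}
Let $\calA$ be as in Theorem~\ref{interp}.
\begin{enumerate}
\item A solution of norm at most $\alpha$ exists if and only if
$Q_g\geq0$ for every admissible $g$.
\item Let $F\in C(\calA)$ and $\delta>0$. If
$M_{F,g}M_{F,g}^*\geq\delta^2I$ for every admissible $g$, then some
$G=(G_k)\in C(\calA)$ satisfies $\sum_kf_kG_k=1$ and
$\norm{G}_\infty\leq\delta^{-1}$.
\end{enumerate}
\end{cor}

For completeness we also recover \cite[Theorem 1.3]{RW}, in which one
kernel suffices at the cost of a constant.

\begin{thm}\label{onekernel}
Let $\calA$ be as in Theorem~\ref{interp}. Suppose there is a constant
$\kappa$ such that for every admissible $g$ some bounded invertible
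operator $S:\calH_1\to\calH_g$ intertwines the actions of $\calA$ and
has $\norm{S}\|S^{-1}\|\leq\kappa$.
\begin{enumerate}
\item If $Q_1\geq0$, then there is a solution of norm at most
$\kappa\alpha$.
\item If $F\in C(\calA)$ and $M_{F,1}M_{F,1}^*\geq\delta^2I$ with
$\delta>0$, then some $G\in C(\calA)$ satisfies $\sum_kf_kG_k=1$ and
$\norm{G}_\infty\leq\kappa\delta^{-1}$.
\end{enumerate}
\end{thm}

Section~\ref{tangent} rewrites the condition $Q_g\geq0$ and shows that
it is necessary. Section~\ref{estimate} contains the estimate.
Theorem~\ref{interp} and its corollary are proved in
Section~\ref{main}, and Theorem~\ref{onekernel} in
Section~\ref{similar}.

The earlier proofs of Theorem~\ref{interp} known to us compute the
distance from a particular solution to the module $\calJ$ of solutions
of the homogeneous problem. In~\cite{RW}, following Arveson~\cite{Arv}
and McCullough~\cite{Mc}, this takes four steps:
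\begin{enumerate}
\item[(i)] a distance formula is derived from trace class duality;
\item[(ii)] the cyclic subspaces in that formula are shown to be
unitarily equivalent to ones generated by outer functions;
\item[(iii)] a particular solution is built, after sorting the nodes
into the classes that $\calA$ fails to separate;
\item[(iv)] the orthogonal complement of $\calJ g$ is identified with
a span of kernel functions, again class by class.
\end{enumerate}
Hamilton and Raghupathi~\cite{HR}, building on Davidson and
Hamilton~\cite{DH}, replace (i) and (ii) by a factorization theorem
for \wk-continuous functionals, and keep (iii) and (iv). Their result
covers all complete Nevanlinna-Pick spaces, which we do not consider.
The proof below needs none of the four steps, since neither $\calJ$
nor a particular solution appears in it.

Its ingredients are old. Solving linear equations in a dual space by
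extending a functional is the method of F.~Riesz, Helly and Hahn for
moment problems. Szehr and Zarouf~\cite{SZ} apply it to interpolation
in Banach spaces of analytic functions and recover Pick's theorem.
Factoring an $L^1$ function in order to pass to a Hilbert space is the
idea of Sarason~\cite{Sa} and Abrahamse~\cite{Ab}.
Raghupathi~\cite{Ra} uses it, with one factor outer, for scalar
interpolation in a class of subalgebras of $H^\infty$. Adding
$\varepsilon$ to a modulus to make its logarithm integrable is a
standard device. Families of weighted $L^2$ conditions also appear in
Cole-Lewis-Wermer~\cite{CLW} for uniform algebras, and in the minimax
arguments of Amar~\cite{Am} and Trent-Wick~\cite{TW} for the ball and
polydisk. What we add is Lemma~\ref{key}, which tests $Q_g$ on a
single explicit vector and thereby shows both that the functional is
well defined and that it has the right norm.

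\section{The tangential interpolation problem}\label{tangent}

\subsection{The positivity condition}\label{necessity}
For an outer function $g$ and a finitely supported family of scalars
$a=(a_j)_{j\in J}$, put
\begin{equation}\label{us}
u=u_g(a)=\sum_ja_j\,k^g_{x_j}\otimes v_j,\qquad
s=s_g(a)=\sum_ja_j\cl{w_j}\,k^g_{x_j}.
\end{equation}
Expanding the norms gives
$\sum_{i,j}\cl{a_i}a_j(Q_g)_{ij}=\alpha^2\norm{u}_2^2-\norm{s}_2^2$.
Therefore
\begin{equation}\label{pick}
Q_g\geq0\quad\Longleftrightarrow\quad
\norm{s_g(a)}_2\leq\alpha\norm{u_g(a)}_2\ \text{ for all }a.
\end{equation}

Necessity in Theorem~\ref{interp} is now the usual calculation. Let
$F$ be a solution with $\norm{F}_\infty\leq\alpha$. Since $\calA$ is
an algebra, it leaves $\calH_g$ invariant, so
$Fs\in\calH_g\otimes\ell^2$. Hence
\[
\norm{s}_2^2=\sum_ja_j\cl{w_j}\,\cl{s(x_j)}
=\sum_ja_j\inp{v_j}{F(x_j)s(x_j)}
=\inp{u}{Fs}\leq\alpha\norm{u}_2\norm{s}_2,
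\]
and $Q_g\geq0$ by~\eqref{pick}.

\subsection{Reformulation as an extension problem}
We look for a solution as a functional on $L^1(\ell^2)$. The data
prescribe its value on the following functions.

\begin{defn}
A function $h\in L^1(\ell^2)$ \emph{represents} a finitely supported
family of scalars $c=(c_j)_{j\in J}$ if
\begin{equation}\label{rep}
\int\inp{h}{F}=\sum_jc_j\inp{v_j}{F(x_j)}
\qquad\text{for all }F\in C(\calA).
\end{equation}
\end{defn}

A solution must take the value $\sum_jc_j\cl{w_j}$ on such an $h$. We
will bound this number by $\alpha\norm{h}_1$ and then extend. Three
textbook facts are needed.

\begin{enumerate}
\item[(A)] If $p\in L^1$ is bounded below by a positive constant, then
$p=\abs{g}^2$ a.e.\ for some outer $g\in H^2$. Outer functions have no
zeros in $\bbD$. See \cite[Chapter II]{G}.

\item[(B)] A linear functional of norm at most $\alpha$ on a subspace
of $L^1(\ell^2)$ has the form $h\mapsto\int\inp{h}{G}$ for some $G\in
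L^\infty(\ell^2)$ with $\norm{G}_\infty\leq\alpha$. This is the
Hahn-Banach theorem together with the duality of $L^1(\ell^2)$ and
$L^\infty(\ell^2)$.

\item[(C)] A \wk-closed subspace of $L^\infty$ is the annihilator of
its preannihilator in $L^1$.
\end{enumerate}

\section{An $L^1$ estimate}\label{estimate}

\begin{lemma}\label{key}
Suppose that $Q_g\geq0$ for every outer function $g$. If $h$
represents $c$, then
\[
\Big|\sum_jc_j\cl{w_j}\Big|\leq\alpha\norm{h}_1.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. By (A) there is an outer function $g$ with
$\abs{g}^2=\abs{h}+\varepsilon$. Then $\abs{h/\cl{g}}\leq\abs{g}$, so
$h/\cl{g}\in L^2(\ell^2)$. Define $u$ and $s$ by~\eqref{us} with
$a_j=c_j/\cl{g(x_j)}$. For every $F\in C(\calA)$,
\[
\inp{u}{Fg}=\sum_jc_j\inp{v_j}{F(x_j)}=\int\inp{h}{F}
=\inp{h/\cl{g}}{Fg}.
\]
The products $Fg$ are dense in $\calH_g\otimes\ell^2$, which contains
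$u$. Thus $u$ is the orthogonal projection of $h/\cl{g}$ onto that
space, and $\norm{u}_2\leq\norm{g}_2$. Since $\calA$ is unital we have
$g\in\calH_g$, and \eqref{pick} gives
\[
\Big|\sum_jc_j\cl{w_j}\Big|=\abs{\inp{s}{g}}
\leq\alpha\norm{u}_2\norm{g}_2
\leq\alpha\norm{g}_2^2=\alpha(\norm{h}_1+\varepsilon).
\]
Now let $\varepsilon\to0$.
\end{proof}

\section{Tangential interpolation in subalgebras of $H^\infty$}
\label{main}

\subsection{Proof of Theorem~\ref{interp}}
Necessity was shown in Section~\ref{necessity}. Suppose that
$Q_g\geq0$ for all outer $g$ of norm one, and hence for all outer $g$.

The pairs $(h,c)$ satisfying~\eqref{rep} form a vector space. If $h$
represents both $c$ and $c'$, then $0$ represents $c-c'$, so
$\sum_jc_j\cl{w_j}=\sum_jc'_j\cl{w_j}$ by Lemma~\ref{key}. Hence
$h\mapsto\sum_jc_j\cl{w_j}$ is a well-defined linear functional on a
subspace of $L^1(\ell^2)$. By the same lemma its norm is at most
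$\alpha$. By (B) there is $G=(G_k)\in L^\infty(\ell^2)$ with
$\norm{G}_\infty\leq\alpha$ and
\begin{equation}\label{ext}
\int\inp{h}{G}=\sum_jc_j\cl{w_j}
\qquad\text{whenever $h$ represents $c$}.
\end{equation}

We apply~\eqref{ext} twice. If $\psi\in L^1$ and $\int\psi\cl{f}=0$
for all $f\in\calA$, then $\psi e_k$ represents $0$, so
$\int\psi\cl{G_k}=0$. By (C), each $G_k$ lies in $\calA$, that is,
$G\in C(\calA)$. Next, $P_{x_j}v_j$ represents the family with $1$ in
position $j$ and $0$ elsewhere, so
\[
\inp{v_j}{G(x_j)}=\int\inp{P_{x_j}v_j}{G}=\cl{w_j}.
\]
Thus $G$ is a solution of norm at most $\alpha$. \qed

\subsection{The Toeplitz corona problem}

\begin{proof}[Proof of Corollary~\ref{interpcor}]
(1) It suffices to prove Lemma~\ref{key} using only admissible $g$.
Every $F\in C(\calA)$ is $\calM$-measurable. So if $h$ represents $c$,
then its conditional expectation $E(h\mid\calM)$ also represents $c$,
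and has no larger $L^1$ norm. We may therefore assume that $h$ is
$\calM$-measurable. The outer function with
$\abs{g}^2=\abs{h}+\varepsilon$ is then admissible.

(2) Take $J=\bbD$ and $\alpha=\delta^{-1}$, with data
\begin{equation}\label{corona}
x_z=z,\qquad v_z=\big(\cl{f_k(z)}\big)_k,\qquad w_z=1\qquad(z\in\bbD).
\end{equation}
A solution is exactly a function $G\in C(\calA)$ with
$\sum_kf_kG_k=1$. The reproducing property gives
$M_{F,g}^*k^g_z=k^g_z\otimes v_z$, so $u_g(a)=M_{F,g}^*s_g(a)$. Thus
$M_{F,g}M_{F,g}^*\geq\delta^2I$ implies
$\norm{s_g(a)}_2\leq\delta^{-1}\norm{u_g(a)}_2$ for all $a$, which is
the condition $Q_g\geq0$. Now apply (1).
\end{proof}

\subsection{Examples}
\begin{enumerate}
\item If $\calA=H^\infty$, then $\calH_g=H^2$ for every outer $g$, and
there is only one matrix to test. Taking every $v_j=e_1$ gives Pick's
theorem, and Corollary~\ref{interpcor}(2) is the theorem of Arveson
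and Schubert.

\item Let $x_1\neq x_2$, let $\calA=\{f\in H^\infty:f(x_1)=f(x_2)\}$,
and let $v_1=v_2$. No solution of any norm exists unless $w_1=w_2$.
Here $h=0$ represents $c=(1,-1)$, so Lemma~\ref{key} derives $w_1=w_2$
from the Pick condition. Every linear relation among the interpolation
conditions is handled by the case $h=0$ in the same way. This is why
no analysis of point separation is needed.
\end{enumerate}

\section{Application: similar cyclic modules}\label{similar}

The argument here is that of \cite[Section 5]{RW}, written in the
notation~\eqref{us}.

\begin{proof}[Proof of Theorem~\ref{onekernel}]
(1) Fix an admissible $g$, take $S$ as in the statement, and put
$\phi=S1$. For $f\in\calA$ we have $Sf=f\phi$. Since $\calA$ is dense
in $\calH_1$, it follows that $S^*k^g_x=\cl{\phi(x)}k^1_x$. Given $a$,
set $b_j=a_j\cl{\phi(x_j)}$. Then $S^*s_g(a)=s_1(b)$ and
$(S^*\otimes I)u_g(a)=u_1(b)$, so $Q_1\geq0$ gives
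\[
\norm{s_g(a)}_2\leq\|S^{-1}\|\norm{s_1(b)}_2
\leq\alpha\|S^{-1}\|\norm{u_1(b)}_2
\leq\kappa\alpha\norm{u_g(a)}_2.
\]
By~\eqref{pick}, Corollary~\ref{interpcor}(1) applies with
$\kappa\alpha$ in place of $\alpha$.

(2) As in the proof of Corollary~\ref{interpcor}(2), the hypothesis
gives $Q_1\geq0$ for the data~\eqref{corona} with
$\alpha=\delta^{-1}$. Now apply (1).
\end{proof}

\end{document}
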